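# Parsimonious caching by counting crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Im, Kumar, Petety and Purohit proved that $b$ next-request predictions per cache miss suffice for competitive ratio $O(\min\{\log_{b+1}k+\mathbb E[\eta]/\mathrm{OPT},\ \log k\})$, where $k$ is the cache size and $\eta$ is the prediction error. We give a short, self-contained proof. It uses one deterministic counting lemma and the inequality $(1+1/s)^s\ge 2$. The two terms of the minimum are the cases $s=b$ and $s=1$ of the same argument.

## 1. The theorem and its history

### Model

A sequence of $n$ page requests, fixed in advance, is served online with an initially empty cache of size $k\ge2$. The cost is the number of misses, and $\mathrm{OPT}$ is the optimal offline cost.

Let $a(p,t)$ be the time of the first request to page $p$ after time $t$. If there is none, put $a(p,t)=n+1$; any integer larger than $n$ would do. At time $t$ the algorithm may *query* a cached page $p$ and receive a prediction $\tau(p,t)$. The error is

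$$\eta=\sum_{\text{queries }(p,t)}|\tau(p,t)-a(p,t)|.$$

Predictions may be random. They may depend on the whole request sequence and on everything the algorithm has done so far.

We write $M$ for the number of evictions. For the algorithms below, the cost is at most $M+k$, and this $k$ is the usual additive constant in the definition of competitiveness.

### Previous results

Without predictions, the optimal randomized competitive ratio is $\Theta(\log k)$. Fiat et al. [2] showed that randomized marking is $2H_k$-competitive, where $H_k=\sum_{i=1}^k 1/i$. Lykouris and Vassilvitskii [3] introduced caching with a prediction for every request, and Rohatgi [4] and Wei [5] improved their bounds.

Im, Kumar, Petety and Purohit [1] introduced the query model above. Their main theorem is the following.

> **Theorem** ([1, Theorem 11]). For every integer $b\ge1$ there is an $O(\min\{\log_{b+1}k+\mathbb E[\eta]/\mathrm{OPT},\ \log k\})$-competitive caching algorithm that makes at most $b$ queries per miss.

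A competitive ratio is at least $1$, so for very large $b$ the term $\log_{b+1}k$ is to be read as $1+\log_{b+1}k$.

The proof in [1] is the only one I know. Later work obtains ratio $1$ under perfect predictions together with an $O(\log k)$ worst case [6, 7, 8]. It uses predictions that describe an optimal cache or compare all eviction candidates, so it does not address a budget of $b$ single-page queries per miss.

The proof in [1] splits the misses into the eviction chains of [3] and then takes five steps:

1. An order-statistics estimate shows that expected ranks contract along a chain (Lemmas 6 and 7).
2. A three-case argument bounds the effect of prediction error on a rank (Lemma 9).
3. The resulting recurrence is unrolled, turned into tail bounds by Markov's inequality, and summed as a double series (Lemma 10).
4. For the worst-case bound, long chains are switched to random eviction, and the analysis of randomized marking is cited.
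5. The number of chains is compared with $\mathrm{OPT}$ by a lemma cited from [2].

### What is new

The contribution is a proof that never follows one eviction to the next. It counts the evictions that cross a fixed threshold and charges them directly to $\mathrm{OPT}$. It needs no chains, clean or stale pages, expected order statistics, recurrences, tail sums, or separate worst-case analysis. It invokes no earlier caching result.

**Theorem 1.** For every integer $b\ge 1$, the algorithm of Section 2 makes at most $b$ queries per miss and satisfies

$$\mathbb E[M]\le\min\Big\{\,8(1+\log_{b+1}k)\,\mathrm{OPT}+4\,\mathbb E[\eta],\ \ 8(1+\log_2k)\,\mathrm{OPT}\Big\}.$$

This is the theorem of [1] at full strength, with explicit constants. The algorithm is their sampling rule, with a coin toss in place of their chain-length counters.

Sections 2 and 3 contain the entire proof. Section 4 is a supplement: the same lemma improves the explicit constant that [1] obtains for exact predictions.

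**Borrowed ideas.** Marking, and charging $\mathrm{OPT}$ over two consecutive phases, come from [2]. Evicting the predicted-latest of $b$ sampled unmarked pages is the rule of [1]; eviction by sampling appears earlier in [9]. Mixing advised and random decisions by a coin is also a known device; see, for example, [10]. Inequality (2) below appears in essentially this form in [11, Lemma 6.1].

## 2. The algorithm

A *marking algorithm* loads a page only when it is requested, and marks every page it serves. On a miss with a full cache it does the following.

- If all cached pages are marked, it erases all marks, and a new *phase* begins with this request.
- It then evicts one unmarked page, the *victim*.

The first phase begins at time $1$ and contains no evictions. Two facts follow from the definition.

- **(F1)** Within a phase, the set of unmarked cached pages only shrinks. A page leaves this set as soon as it is requested or evicted.
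- **(F2)** Every page cached at some point of a phase is requested in that phase or the preceding one. Indeed, the pages present when the phase begins were all marked in the preceding phase.

**Our algorithm** is the marking algorithm that chooses its victim as follows.

> Toss a fair coin to choose a sample size, either $1$ or $b$. Draw that many unmarked cached pages, independently and uniformly. Query each distinct page drawn, and evict one with the largest prediction.

It makes at most $b$ queries per miss.

## 3. The proof

Consider an eviction at time $t$. Let $U_t$ be the set of unmarked cached pages from which the victim is chosen, and let $u_t=|U_t|$, so $1\le u_t\le k$. The *rank* of $p\in U_t$ is the number of pages $q\in U_t$ with $a(q,t)>a(p,t)$. Let $r_t$ be the rank of the victim. We say that the eviction **crosses** the integer $m\ge 1$ if

$$r_t<m\le u_t.$$

**Crossing Lemma.** In every run of every marking algorithm, each $m$ is crossed by at most $2\,\mathrm{OPT}$ evictions.

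*Proof.* Suppose that $g\ge1$ evictions in some phase cross $m$, the last of them at time $T$. Their victims are distinct by (F1).

None of these victims is requested again by time $T$. To see this, let $v$ be one of them, evicted at time $t\le T$. By (F1), every page of $U_T$ lies in $U_t$ and is not requested during $[t,T]$. So $a(v,t)\le T$ would give $r_t\ge|U_T|\ge m$, whereas $r_t<m$.

Thus the $g$ victims and the $k$ pages cached just after time $T$ are $k+g$ distinct pages. By (F2), all of them are requested in this phase or the preceding one. The optimal algorithm holds at most $k$ of them when these two phases begin, so it misses at least $g$ times during them. Sum over all phases; each miss of the optimal algorithm is counted at most twice. ∎

**Proof of Theorem 1.** Fix $s\in\{1,b\}$. Call an eviction at time $t$ *lucky* if its sample size is $s$ and it draws a page of rank less than $u_t/(s+1)$. Let $L$ be the number of lucky evictions.

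*Lucky evictions are frequent.* Condition on the history before the coin toss of an eviction at time $t$. The $i$-th latest page of $U_t$ has rank at most $i-1$. Hence at least a $1/(s+1)$ fraction of $U_t$ has rank less than $u_t/(s+1)$. The eviction is therefore lucky with probability at least

$$\frac12\left(1-\Big(\frac{s}{s+1}\Big)^{s}\right)\ge\frac14,$$

because $(1+1/s)^s\ge2$. Summing over $t$ gives $\mathbb E[M]\le4\,\mathbb E[L]$.

*Lucky evictions cross a power of $s+1$ or are mistakes.* Call an eviction a *mistake* if some drawn page $p$ and the victim $v$ satisfy $a(p,t)>a(v,t)$. Let $W_s$ be the number of mistakes made with sample size $s$.

A lucky eviction that is not a mistake has $r_t<u_t/(s+1)$. It therefore crosses the largest power of $s+1$ not exceeding $u_t$. There are at most $1+\log_{s+1}k$ powers of $s+1$ in $[1,k]$, counting $1$. By the Crossing Lemma, $L\le 2(1+\log_{s+1}k)\,\mathrm{OPT}+W_s$, and so

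$$\mathbb E[M]\le 8(1+\log_{s+1}k)\,\mathrm{OPT}+4\,\mathbb E[W_s].\tag{1}$$

*The two bounds.* For $s=1$, the only page drawn is the victim. So $W_1=0$, and (1) is the second bound of the theorem.

For $s=b$, take $p$ and $v$ as in the definition of a mistake. Since $\tau(v,t)\ge\tau(p,t)$,

$$|\tau(v,t)-a(v,t)|+|a(p,t)-\tau(p,t)|\ \ge\ a(p,t)-a(v,t)\ \ge\ 1.\tag{2}$$

Different evictions query at different times, so $W_b\le\eta$, and (1) gives the first bound. ∎

The proof gives slightly more than was claimed. In Theorem 1, $\eta$ can be replaced by the number $W_b$ of mistakes, however large the individual prediction errors are.

## 4. Supplement: the constant for exact predictions

The algorithm AdaptiveQuery-$b$ of [1] tosses no coin. At each eviction it samples $\min\{b,u_t\}$ pages of $U_t$ uniformly without replacement, and evicts one with the largest prediction. For exact predictions, [1, Theorem 5] gives ratio $2(3+\log_{b+1}k)$, with at most $2b(3+\log_{b+1}k)\,\mathrm{OPT}$ queries in expectation. Applying the Crossing Lemma to every threshold, with weights, improves both bounds.

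**Theorem 2.** With exact predictions, AdaptiveQuery-$b$ makes at most $bM$ queries and satisfies

$$\mathbb E[M]\le2\Big(1+\frac{H_k-1}{H_b}\Big)\mathrm{OPT}\le2(1+\log_{b+1}k)\,\mathrm{OPT}.$$

*Proof.* The query bound is immediate. Give the integer $1$ weight $H_b$, and give each $m\in\{2,\dots,k\}$ weight $1/m$. Let each eviction collect the weights of the integers it crosses. By the Crossing Lemma, the total collected is at most $2(H_b+H_k-1)\,\mathrm{OPT}$. For the first inequality it therefore suffices to show that each eviction collects at least $H_b$ in expectation, given the past.

Write $u=u_t$. If $u\le b$, then $r_t=0$, so the eviction crosses $1$ and collects at least $H_b$.

Now let $u>b$. Order $U_t$ by next request time, breaking ties in a fixed way. Let $R$ be the number of pages that come later in this order than every sampled page. Then $r_t\le R$, so the eviction collects at least $H_u-H_R$, where $H_0=0$.

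View the sample as the first $b$ entries of a uniformly random listing of $U_t$. Call an entry a *record* if it is later, in the request order, than all entries listed before it. We count the expected number of records after position $b$ in two ways.

- Entry $i$ is a record with probability $1/i$. This gives $H_u-H_b$.
- These records are exactly the records of the sublist formed by the $R$ pages that are later than the whole sample. Given the sample, that sublist is in uniformly random order. This gives $\mathbb E[H_R]$.

Hence $\mathbb E[H_u-H_R]=H_b$, as required.

The second inequality follows from $H_k-1\le\ln k$ and $H_b\ge\ln(b+1)$. ∎

For $b=1$, Theorem 2 is exactly the $2H_k$ bound of [2].

**Remark on the lower bound of [1].** That paper also states a separate lower bound, which we neither use nor reprove. As printed in the February 2022 arXiv version (Theorem 12), it says that for every integer $c\le\ln k$, any $(c+4)$-competitive algorithm needs at least $\frac{c\,k^{1/c}}{12\ln(k+1)}\mathrm{OPT}$ queries.

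This statement fails for $c=1$ and large $k$. With $b=\lfloor k^{2/3}\rfloor$, Theorem 2 gives a $5$-competitive algorithm that makes at most $5k^{2/3}\,\mathrm{OPT}$ queries in expectation. The objection concerns only the printed parameters, and not the qualitative claim that the trade-off is nearly optimal.
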